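\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\fC}{\mathfrak C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\var}{\varepsilon}

\title{The Sharp Intermediate Value Lemma in Kinetic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

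\begin{document}

\begin{abstract}
We determine the optimal form of De Giorgi's intermediate value lemma for kinetic Fokker--Planck equations with rough coefficients. In the absence of a source, if a sub-solution $f\le 1$ is non-positive on a set of measure $\delta$ in the past and reaches the level $1-\theta$ in the future, then $\{0<f<1-\theta\}$ has measure at least a constant times $(\theta^{-1-\frac1{2d}}-1)\,\delta$. Every $\theta\in(0,1)$ is allowed, and nothing is assumed on the measure of the upper level set. The dependence on $\delta$, on $\theta$ and on the ellipticity is optimal, and so is the condition on the past and future sets. We also prove the weak Harnack inequality at the critical exponent $1+\frac1{2d}$. Unbounded drifts and sources are included. The proofs are self-contained and use no hypoelliptic Poincar\'e inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
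\tableofcontents

\section{Introduction}

\subsection{The problem studied}

We study the level sets of sub- and super-solutions $f=f(t,x,v)$ of the kinetic Fokker--Planck equation
\begin{equation}\label{e:main}
\cT f=\nabla_v\cdot(A\nabla_v f)+B\cdot\nabla_v f+S,\qquad \cT:=\partial_t+v\cdot\nabla_x,
\end{equation}
in a bounded open set $\cU\subset\R\times\R^d\times\R^d$. An exponent $q\in(2d+1,\infty]$ is fixed throughout. The coefficients are real and measurable, and there are a number $\mu\ge2$ and a function $W\ge0$ such that, almost everywhere and for all $\xi\in\R^d$,
\begin{equation}\label{e:hyp}
\begin{dcases}
|\xi|^2+|A\xi|^2\le\mu\,A\xi\cdot\xi,\\
|B\cdot\xi|^2\le\mu\,W\,A\xi\cdot\xi\quad\text{with }\|W\|_{L^q(\cU)}\le1,\\
S\in L^q(\cU).
\end{dcases}
\end{equation}
The matrix $A$ need not be symmetric. If it is symmetric with eigenvalues in $[\lambda,\Lambda]$ and $B\in L^{2q}(\cU)$, one may take $\mu=\Lambda+(1+\|B\|_{L^{2q}}^2)/\lambda$. The class considered by Guerand and Mouhot \cite{GM} is therefore contained in the case $q=\infty$. We set
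\[
n:=4d+2,\qquad p_*:=1+\frac1{2d},\qquad \sigma:=\frac1{2d+1}-\frac1q>0 .
\]

For $z=(t,x,v)$ and $r>0$ let $z_0\circ z:=(t_0+t,x_0+x+tv_0,v_0+v)$ and $rz:=(r^2t,r^3x,rv)$. If $r\le1$, the \emph{rescaling} $f\mapsto f(z_0\circ r\,\cdot\,)$ preserves \eqref{e:main}--\eqref{e:hyp} with the same $\mu$. It multiplies the measures of level sets by $r^{-n}$, and the $L^q$ norms of $W$ and $S$ by $r^{n\sigma}$.

The constants $c,C>0$, and those implicit in $\lesssim$, $\gtrsim$ and $\sim$, depend only on $d$, $q$ and the sets fixed in the statement at hand. \emph{They do not depend on $\mu$} unless an index says so. Suprema and infima are essential, and inequalities between functions hold almost everywhere. We write $\|u\|_{L^{p,\infty}(E)}:=\sup_{k>0}k\,|\{|u|\ge k\}\cap E|^{1/p}$.

\begin{definition}[Sub-solution, super-solution]\label{d:weak}
A function $f$ with $f,\nabla_vf\in L^2_{\rm loc}(\cU)$ is a \emph{sub-solution} (resp.\ a \emph{super-solution}) if \eqref{e:main} holds with $\le$ (resp.\ $\ge$) in the sense of distributions.
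\end{definition}

This includes the sub- and super-solutions of \cite{GM}.

\begin{definition}[Attainability]
Given $z,z'\in\cU$, we write $z\prec z'$ if $t<t'$ and there is $X\in C^{1,1}([t,t'];\R^d)$ such that the curve $s\mapsto(s,X(s),X'(s))$ goes from $z$ to $z'$ inside $\cU$. For subsets, $E\prec E'$ means that $z\prec z'$ for all $z\in E$ and $z'\in E'$.
\end{definition}

When $\cU=I\times\Omega_x\times\Omega_v$ is a product of convex sets, $z\prec z'$ just means that $t<t'$ and $\frac{x'-x}{t'-t}\in\Omega_v$ (Lemma~\ref{l:geom}).

\subsection{Main contributions}

The past and the future are represented by two non-empty open sets
\begin{equation}\label{e:geom}
\omega^-,\omega^+\Subset\cU\qquad\text{with}\qquad\overline{\omega^-}\prec\overline{\omega^+}.
\end{equation}

\begin{theorem}[Sharp Intermediate Value Lemma]\label{t:IVL}
Assume \eqref{e:geom}. There is $C=C(d,q,\cU,\omega^\pm)$ with the following property. Let $\theta\in(0,1)$, and let $f\le1$ be a sub-solution of \eqref{e:main}--\eqref{e:hyp} in $\cU$ with $\sup_{\omega^+}f\ge1-\theta$. Set
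\[
\delta:=|\{f\le0\}\cap\omega^-|,\qquad \nu:=|\{0<f<1-\theta\}|,\qquad
\bar\theta:=\theta+\mu^C\|S\|_{L^q(\cU)}\,\nu^\sigma ,
\]
so that $\bar\theta=\theta$ when $S=0$. Then
\begin{equation}\label{e:IVL}
\nu\ \ge\ e^{-C\mu}\big(\bar\theta^{-p_*}-1\big)\,\delta .
\end{equation}
Moreover
\begin{equation}\label{e:IVLpoly}
\nu\ \ge\ \mu^{-C}(1-\bar\theta)\,\delta .
\end{equation}
\end{theorem}

To compare with \cite{GM}, let $Q_r:=(-r^2,0]\times B_{r^3}\times B_r$ and $Q_r^-:=(-3r^2,-2r^2]\times B_{r^3}\times B_r$.

\begin{corollary}\label{c:cyl}
If $R>2r$, Theorem~\ref{t:IVL} holds with $\cU,\omega^-,\omega^+$ the interiors of $Q_R,Q_r^-,Q_r$. In particular, let $r=\frac1{20}$ and let $f\le1$ be a sub-solution in the interior of $Q_{1/2}$ with
\[
|\{f\le0\}\cap Q_r^-|\ge\delta_1|Q_r^-|\qquad\text{and}\qquad\sup_{Q_r}f\ge1-\theta .
\]
Then
\[
|\{0<f<1-\theta\}\cap Q_{1/2}|\gtrsim_\mu
\begin{dcases}
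(\theta^{-p_*}-1)\,\delta_1&\text{if }S=0\text{ and }0<\theta<1,\\
\min\big(\delta_1,\|S\|_{L^q}^{-1/\sigma}\big)&\text{if }S\ne0\text{ and }0<\theta\le\tfrac12 .
\end{dcases}
\]
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item The elliptic lemma is due to De Giorgi \cite{DG}, and a quantitative parabolic one to Guerand \cite{Gu}. The first kinetic version was obtained by compactness in \cite{GIMV}. The closest earlier result is the Intermediate Value Lemma of Guerand and Mouhot \cite{GM}. It assumes in addition that $|\{f\ge1-\theta\}\cap Q_r|\ge\delta_2|Q_r|$. For $S=0$ it gives the lower bound $(\delta_1\delta_2)^{10d+16}$ at the particular level $\theta\sim(\delta_1\delta_2)^{10d+15}$, and for $S\ne0$ the radius $r$ shrinks with $\delta_1$ and $S$. Here $\theta$ is free, $\delta_2$ is absent, the radius is fixed, and the bound is linear in $\delta_1$.
\item The Poincar\'e inequality behind \cite{GM} was improved in \cite{NZ,ADGLMR}, and \cite{BM} presents the resulting theory. To our knowledge, all the kinetic intermediate value lemmas available so far degenerate with $\delta_2$, and none is linear in $\delta_1$.
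\end{enumerate}
\end{remarks}

For small $\theta$, the estimate \eqref{e:IVL} relies on the following endpoint result.

\begin{theorem}[Critical weak Harnack inequality]\label{t:WH}
Assume \eqref{e:geom}. There is $C=C(d,q,\cU,\omega^\pm)$ such that every super-solution $u\ge0$ of \eqref{e:main}--\eqref{e:hyp} in $\cU$ satisfies
\begin{equation}\label{e:WH}
\|u\|_{L^{p_*,\infty}(\omega^-)}\le e^{C\mu}\Big(\inf_{\omega^+}u+\|S\|_{L^q(\cU)}\Big).
\end{equation}
\end{theorem}

\begin{remark}
The weak Harnack inequality with some small exponent is proved in \cite{GI,GM}, following the non-local result of \cite{IS}; see \cite{AR} for unbounded lower order terms. Dietert, Mouhot, Niebel and Zacher \cite{DMNZ} reached every exponent $p<p_*$ for equations without drift. They showed that this range of Lebesgue exponents is optimal, and they obtained the optimal constant $e^{C\mu}$ in the Harnack inequality. The main novelty in \eqref{e:WH} is the endpoint. Attainable sets were used in the Harnack inequality for solutions with rough coefficients in \cite{AEP}.
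\end{remark}

\begin{theorem}[Optimality]\label{t:opt}
Assume \eqref{e:geom} in {\rm(i)--(iii)}.
\begin{enumerate}
\item[(i)] There is $c>0$ such that, for all $\theta\in(0,1)$ and $0<\delta\le c\,\theta^{p_*}$, some sub-solution $f\le1$ of $\cT f=\Delta_vf$ satisfies $f\ge1-\theta$ on the whole of $\omega^+$ and
\[
|\{f\le0\}\cap\omega^-|=\delta,\qquad|\{0<f<1-\theta\}|=(\theta^{-p_*}-1)\,\delta .
\]
Moreover, $L^{p_*,\infty}$ cannot be replaced by $L^{p_*}$ in \eqref{e:WH}.
\item[(ii)] The best factor in place of $e^{-C\mu}$ in \eqref{e:IVL} is $\lesssim e^{-c\mu}$, even for constant $A$ and $B=0$, $S=0$.
\item[(iii)] Theorem~\ref{t:IVL} fails if $\sigma$ is replaced by a larger number. It also fails for $q=2d+1$.
\item[(iv)] Let $\omega^\pm\subset\cU$ be open sets for which $\omega^-\prec\omega^+$ does not hold. Then there is a function $f:\cU\to\{0,1\}$ with $\sup_{\omega^+}f=1$ and $|\{f=0\}\cap\omega^-|>0$ which is a sub-solution for $S=0$ and all $A$, $B$.
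\end{enumerate}
\end{theorem}

\begin{remark}
When $S=0$, \eqref{e:WH} forces $\delta\lesssim_\mu\theta^{p_*}$ in Theorem~\ref{t:IVL}. Thus (i) covers all possible pairs $(\delta,\theta)$ up to a constant, and it shows that no assumption on $\delta_2$ can improve \eqref{e:IVL}. Point (iv) extends the example $\one_{x+ct<a}$ of \cite{GM}. We have not optimised the power of $\mu$ in \eqref{e:IVLpoly} or in $\bar\theta$, and we do not study whether $\delta_2$ helps when $S\neq0$.
\end{remark}

\subsection{Structure of the method}

The proof has two branches, which meet in the last step:
\begin{align*}
&\text{First lemma}\ \xrightarrow{(1)}\ \text{Propagation of smallness}\ \xrightarrow{(2)}\ \text{Linear estimate \eqref{e:IVLpoly}},\\
&\text{First lemma}\ \xrightarrow{(3)}\ \text{Propagation of positivity}\ \xrightarrow{(4)}\ L^{c/\mu}\text{ bound}\ \xrightarrow{(5)}\ \text{Theorem~\ref{t:WH}},\\
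&\text{Linear estimate and Theorem~\ref{t:WH}}\ \xrightarrow{(6)}\ \text{Theorem~\ref{t:IVL}}.
\end{align*}
The first lemma of De Giorgi is proved in Section~\ref{s:int} with the fundamental solution, as in \cite{PP,GM}. We apply it to $u^{1/\mu}$, following Moser's observation \cite{Mo}, also used in \cite{DMNZ}, that such small powers obey estimates which are uniform in $\mu$.

Step (1) (Subsection~\ref{ss:prop}) is the main new argument. A hypoelliptic Poincar\'e inequality applies to $f_+$, but not to its truncation at the height $h=1-\theta$, which is not a sub-solution. This is why $\theta$ is small in \cite{GM}. We use instead that the equation has finite speed of propagation in $x$. The function $f_+$ can therefore be cut off by the indicator function of a shrinking tube at no cost. In the tube we run a continuity argument in time, which needs only the first lemma and the Euclidean Poincar\'e inequality in $v$. Step (2) applies this at a stopping scale around each density point of $\{f\le0\}$.

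Step (3) uses the logarithm, as in \cite{Mo,GI}, in the same tube. Step (4) is a variant of the covering argument of Krylov and Safonov \cite{KS}; see \cite{IS,GM} for other kinetic versions. Step (5) combines Moser's iteration with truncations of the kind used for equations with measure data \cite{BG}. Step (6) is a second stopping argument. Theorem~\ref{t:opt} is proved in Section~\ref{s:opt}.

\section{Geometry and integral estimates}\label{s:int}

\subsection{Cylinders and trajectories}

We use the centred cylinders $\fC_r:=(-r^2,r^2)\times B_{r^3}\times B_r$ and
\[
\fC_r(z):=z\circ\fC_r,\qquad\fC_r^+(z):=\fC_r\big(z\circ(3r^2,0,0)\big)\subset\fC_{2r}(z),\qquad \fC_r^+:=\fC_r^+(0).
\]
The group law gives $\fC_r\circ\fC_s\subset\fC_{r+s}$ and $\fC_r^{-1}\subset\fC_{2r}$. Hence, if $\fC_r(z)$ meets $\fC_s(z')$ and $r\le2s$, then $\fC_r(z)\subset\fC_{7s}(z')$. Vitali's lemma follows: any family of cylinders in a bounded set has a countable disjoint subfamily $\fC_{r_i}(z_i)$ such that the $\fC_{7r_i}(z_i)$ cover the whole family. Consequently Lebesgue's density theorem holds for these cylinders, and density points are always meant in this sense.

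\begin{lemma}\label{l:geom}
The relation $\prec$ is transitive and is an open subset of $\cU\times\cU$. If $\cU=I\times\Omega_x\times\Omega_v$ with convex factors, then $z\prec z'$ if and only if $t<t'$ and $\frac{x'-x}{t'-t}\in\Omega_v$.
\end{lemma}

\begin{proof}
Curves can be concatenated, which gives transitivity. To move the end points slightly, extend $X$ affinely beyond $[t,t']$ and add a small cubic polynomial. This gives openness.

In a product, the condition is necessary because $\bar w:=\frac{x'-x}{t'-t}$ is the mean value of $X'$. Conversely, let $X'$ go affinely from $v$ to a vector $w_\var$ on $[t,t+\var]$, stay equal to $w_\var$, and go affinely to $v'$ on $[t'-\var,t']$. The conditions $X(t)=x$ and $X(t')=x'$ determine $w_\var$. As $\var\to0$ we have $w_\var\to\bar w$, and $X$ converges uniformly to the segment $[x,x']$. So the curve lies in $\cU$ for small $\var$.
\end{proof}

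In particular
\begin{equation}\label{e:model}
(3,0,0)\prec\overline{\fC_2^+}\ \text{ in }\fC_5,\qquad\qquad\overline{\fC_1}\prec\overline{\fC_1^+}\ \text{ in }\fC_3 .
\end{equation}
Given \eqref{e:geom}, openness and compactness allow us to fix $r_0\in(0,\frac1{50})$ such that
\begin{equation}\label{e:hat}
\hat\omega:=\omega^-\circ\fC_{50r_0}\Subset\cU\qquad\text{and}\qquad\overline{\hat\omega}\prec\overline{\omega^+}.
\end{equation}
Any result proved under \eqref{e:geom} can then be applied to the pair $(\hat\omega,\omega^+)$.

\subsection{The energy estimates}

For a function $w$ and a compactly supported Lipschitz function $\phi\ge0$, set
\[
D(w):=\mu\,A\nabla_vw\cdot\nabla_vw,\qquad b_\phi:=2|\nabla_v\phi|+\sqrt W\phi .
\]
By \eqref{e:hyp},
\begin{equation}\label{e:D}
|\nabla_vw|^2+|A\nabla_vw|^2\le D(w),\qquad
|A\nabla_vw\cdot\nabla_v\phi^2|+\phi^2|B\cdot\nabla_vw|\le\sqrt{D(w)}\,\phi\,b_\phi .
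\end{equation}
We first check that Definition~\ref{d:weak} is enough for the chain rule (compare \cite{DMNZ}).

\begin{lemma}\label{l:chain}
Let $f$ be a sub-solution with values in a closed interval $J$.
\begin{enumerate}
\item[(i)] If $\beta\in C^2(J)$ is non-decreasing and $\beta',\beta''$ are bounded, then
\begin{equation}\label{e:chain}
\cT\beta(f)+\frac{\beta''(f)}{\mu}D(f)\le\nabla_v\cdot(A\nabla_v\beta(f))+B\cdot\nabla_v\beta(f)+\beta'(f)S .
\end{equation}
For a super-solution the reverse inequality holds.
\item[(ii)] The function $f_+$ is a sub-solution with source $|S|$. So is $f_+\one_{\{\psi>0\}}$, if $\psi=\psi(t,x)$ is Lipschitz and $\cT\psi\le0$ in the domain.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F:=A\nabla_vf\in L^2_{\rm loc}$ and $G:=B\cdot\nabla_vf+S\in L^1_{\rm loc}$. Set $f_\var(z):=\int\varrho_\var(z')f(z'\circ z)\dd z'$, where $\varrho_\var\ge0$ is a smooth compactly supported approximation of the identity, and define $F_\var$, $G_\var$ in the same way. These functions are smooth. Left translations commute with $\cT$ and $\nabla_v$, so $\cT f_\var\le\nabla_v\cdot F_\var+G_\var$. Multiplying by $\beta'(f_\var)\ge0$ gives
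\[
\cT\beta(f_\var)+\beta''(f_\var)F_\var\cdot\nabla_vf_\var\le\nabla_v\cdot(\beta'(f_\var)F_\var)+\beta'(f_\var)G_\var .
\]
Now $f_\var$, $\nabla_vf_\var$ and $F_\var$ converge in $L^2_{\rm loc}$, and $G_\var$ converges in $L^1_{\rm loc}$. This proves \eqref{e:chain}. The argument for super-solutions is the same.

For (ii), use smooth convex approximations of $s\mapsto s_+$ which vanish on $\R_-$ and have derivative at most $1$. Then multiply the inequality for $f_+$ by $\chi_\var:=\min(1,\psi_+/\var)$, which satisfies $\nabla_v\chi_\var=0$ and $\cT\chi_\var\le0$, and let $\var\to0$.
\end{proof}

Testing \eqref{e:chain} with $\phi^2$ gives
\begin{equation}\label{e:test}
\frac1\mu\int\beta''(f)D(f)\phi^2\le\int\beta(f)\,\cT\phi^2+\int\beta'(f)\Big(\sqrt{D(f)}\,\phi\,b_\phi+|S|\phi^2\Big).
\end{equation}
If $\beta''\ge\frac\mu6(\beta')^2$, Young's inequality turns this into an estimate on $w=\beta(f)$ with constants free of $\mu$:
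\begin{equation}\label{e:test2}
\frac1{12}\int D(w)\phi^2\le\int w\,\cT\phi^2+\int_{\{\beta'(f)>0\}}\big(3b_\phi^2+\beta'(f)|S|\phi^2\big).
\end{equation}

\begin{proposition}[Energy in a layer]\label{p:layer}
Let $0\le f\le M$ be a sub-solution in $\fC_1$ with $\|S\|_{L^q}\le M$. Then for all $h>0$
\[
\int_{\fC_{1/2}\cap\{f\le h\}}|\nabla_vf|^2\lesssim\mu^2hM .
\]
\end{proposition}

\begin{proof}
Fix a cut-off $\phi$ supported in $\fC_1$ and equal to $1$ on $\fC_{1/2}$. With $\beta(s)=s^2/2$, \eqref{e:test} gives $\|\sqrt{D(f)}\,\phi\|_{L^2}\lesssim\mu M$. Next take $\beta(s)=\sqrt{h^2+s^2}-h$. On $[0,M]$ we have $0\le\beta\le M$ and $0\le\beta'\le1$, so the right hand side of \eqref{e:test} is $\lesssim\mu M$. Finally $\beta''\ge0$, and $\beta''\ge\frac1{3h}$ on $[0,h]$.
\end{proof}

\subsection{A weak type estimate from the fundamental solution}

The operator $\cK:=\cT-\Delta_v$ has the fundamental solution \cite{Ko}
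\[
\Gamma(t,x,v)=\one_{t>0}\Big(\frac{\sqrt3}{2\pi t^2}\Big)^d\exp\Big(-\frac{3|x-\frac t2v|^2}{t^3}-\frac{|v|^2}{4t}\Big).
\]

\begin{lemma}\label{l:weak}
Let $w\in L^1$, $F\in L^2$ and a finite signed measure $m$ be compactly supported in $\R^{1+2d}$, with $\cK w\le\nabla_v\cdot F+m$. Then for all $k>0$
\[
|\{w>k\}|\lesssim\Xi^{p_*},\qquad\text{where }\ \Xi:=\frac{\|F\|_{L^2}^2}{k^2}+\frac{\|m\|}{k}
\]
and $\|m\|$ is the total variation.
\end{lemma}

\begin{proof}
Let $\tilde\Gamma:=(t\nabla_x+\nabla_v)\Gamma$. Since $\Gamma\ge0$, convolution and an integration by parts give
\[
w(z)\le\int\tilde\Gamma(z'^{-1}\circ z)\cdot F(z')\dd z'+\int\Gamma(z'^{-1}\circ z)\dd m(z').
\]
We split both kernels at $t=\tau$. By scaling,
\[
\|\tilde\Gamma\one_{t<\tau}\|_{L^1}\lesssim\tau^{\frac12},\quad\|\Gamma\one_{t<\tau}\|_{L^1}=\tau,\quad
\|\tilde\Gamma\one_{t\ge\tau}\|_{L^2}\lesssim\tau^{-d},\quad\|\Gamma\one_{t\ge\tau}\|_{L^\infty}\lesssim\tau^{-2d}.
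\]
Choose $\tau^{2d}=C\,\Xi$ with $C$ so large that the parts $t\ge\tau$ contribute at most $k/2$ at every point. The Lebesgue measure is invariant under left and right translations and under inversion. By Young's inequality, the two remaining parts therefore have $L^2$ norm $\lesssim\tau^{1/2}\|F\|_{L^2}$ and $L^1$ norm at most $\tau\|m\|$ respectively. Chebyshev's inequality gives $|\{w>k\}|\lesssim\tau\,\Xi\lesssim\Xi^{p_*}$.
\end{proof}

We apply the lemma after the following localisation. If $0\le\phi\le1$ and $\Sigma$ is a locally integrable function, then
\begin{equation}\label{e:loc}
\cK(w\phi^2)=\nabla_v\cdot F+G+\phi^2\big[\cT w-\nabla_v\cdot(A\nabla_vw)-B\cdot\nabla_vw-\Sigma\big],
\end{equation}
where $F:=\phi^2A\nabla_vw-\nabla_v(w\phi^2)$ and $G:=w\,\cT\phi^2-A\nabla_vw\cdot\nabla_v\phi^2+\phi^2(B\cdot\nabla_vw+\Sigma)$. By \eqref{e:D},
\begin{equation}\label{e:FG}
|F|\le2\sqrt{D(w)}\,\phi+2|w||\nabla_v\phi|,\qquad|G|\le|w||\cT\phi^2|+\sqrt{D(w)}\,\phi\,b_\phi+|\Sigma|\phi^2 .
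\end{equation}

\subsection{The first lemma of De Giorgi}

We call a super-solution $u$ \emph{admissible} if $\inf u>0$ and $\inf u\ge\|S\|_{L^q}$. Then $V:=|S|/u$ satisfies $\|V\|_{L^q}\le1$. Admissibility is preserved by restriction, by rescaling and by multiplication by a positive constant.

\begin{proposition}[First lemma]\label{p:first}
There is $\gamma=\gamma(d,q)>0$ such that the following holds.
\begin{enumerate}
\item[(i)] If $u$ is an admissible super-solution in $\fC_1$, then $\sup_{\fC_{1/2}}(1-u^{1/\mu})\lesssim|\{u<1\}\cap\fC_1|^\gamma$.
\item[(ii)] If $0\le f\le M$ is a sub-solution in $\fC_1$ and $\|S\|_{L^q}\le M$, then $\sup_{\fC_{1/2}}f\lesssim\mu M\,|\{f>0\}\cap\fC_1|^\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell(s):=1-(-s)^{1/\mu}$ for $s<0$, and $g:=\ell(-u)$. On $[-1,0)$ we have $0\le\ell\le1$ and $\ell''\ge(\mu-1)(\ell')^2\ge\frac\mu2(\ell')^2$. For $k\ge0$, the function $\beta:=(\ell-k)_+^3$ thus satisfies
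\[
\beta''\ge3(\ell-k)_+^2\ell''\ge\tfrac\mu6(\beta')^2,\qquad\beta'(-u)|S|\le2V\one_{\{g>k\}} .
\]
Given $\eta\in(0,1]$, set $k_j:=\eta(1-2^{-j})$, $\rho_j:=\frac12+2^{-j-1}$ and $a_j:=|\{g>k_j\}\cap\fC_{\rho_j}|$. Let $w:=(g-k_j)_+^3\le1$. Let $0\le\phi\le1$ be supported in $\fC_{\rho_j}$ and equal to $1$ on $\fC_{\rho_{j+1}}$, with $|\nabla_v\phi|+|\cT\phi|\lesssim2^j$. Then \eqref{e:test2} for the sub-solution $-u$ and H\"older's inequality give
\[
\int D(w)\phi^2\lesssim\int_{\{g>k_j\}\cap\fC_{\rho_j}}(4^j+W+V)\lesssim4^ja_j^{1-\frac1q}.
\]
Use \eqref{e:loc} with $\Sigma=2V\one_{\{g>k_j\}}$. The bracket is non-positive by \eqref{e:chain}, and \eqref{e:FG} gives $\|F\|_{L^2}^2+\|G\|_{L^1}\lesssim4^ja_j^{1-1/q}$. Lemma~\ref{l:weak} at the level $(k_{j+1}-k_j)^3$ yields
\[
a_{j+1}\le C^{j+1}\eta^{-6p_*}a_j^{1+\alpha},\qquad1+\alpha:=\Big(1-\frac1q\Big)p_* .
\]
Here $\alpha>0$ because $q>2d+1$. By induction $a_j\le (2C)^{-j/\alpha}a_0$ provided that $a_0\le c\,\eta^{6p_*/\alpha}$, and then $g\le\eta$ in $\fC_{1/2}$. Since $g\le1$ in any case, this proves (i) with $\gamma=\alpha/(6p_*)$.

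For (ii), apply (i) to $u=1-\frac f{2M}\ge\frac12$, and use $1-u\le\mu(1-u^{1/\mu})$.
\end{proof}

Applying (ii) at small scales, we see that every sub-solution $f\le1$ satisfies
\begin{equation}\label{e:density}
\lim_{r\to0}\ \sup_{\fC_r(z)}f_+=0\qquad\text{at every density point $z\in\cU$ of }\{f\le0\}.
\end{equation}

\section{Propagation and intermediate values}

\subsection{Propagation along trajectories}\label{ss:prop}

Part (a) below says that a sub-solution cannot rise above $h/2$ unless the layer $\{0<f<h\}$ is large. The same level $h/2$ appears in the assumption and in the conclusion, so the statement can be used at any number of successive scales.

\begin{proposition}[Propagation of smallness and of positivity]\label{p:prop}
Let $K_0\prec K_1$ be compact subsets of $\cU$, and let $\rho_0>0$ satisfy $K_0\circ\fC_{\rho_0}\subset\cU$. There is $C=C(d,q,\cU,K_0,K_1,\rho_0)$ such that the following holds for every $z_0\in K_0$.
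\begin{enumerate}
\item[(a)] Let $0\le f\le1$ be a sub-solution in $\cU$ and let $h\in(0,1)$. Assume that $\nu:=|\{0<f<h\}|$ satisfies
\begin{equation}\label{e:small}
\nu\le\mu^{-C}h\qquad\text{and}\qquad\|S\|_{L^q}\,\nu^\sigma\le\mu^{-C}h .
\end{equation}
If $f\le h/2$ in $\fC_{\rho_0}(z_0)$, then $f\le h/2$ in a neighbourhood of $K_1$.
\item[(b)] Let $u$ be an admissible super-solution in $\cU$. If $u\ge1$ in $\fC_{\rho_0}(z_0)$, then $u\ge e^{-C\mu}$ in a neighbourhood of $K_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Reduction to a straight tube.} Cover $K_0$ by finitely many cylinders $\fC_{\rho_0/4}(z_i)$ with $z_i\in K_0$. Each $\fC_{\rho_0}(z_0)$ contains one of them. Since $K_1$ is compact, it is enough to fix two points $z_0\prec z_1$, to make the assumption in a fixed neighbourhood of $z_0$, and to prove the conclusion in a neighbourhood of $z_1$ which depends only on these geometric data.

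Translate time so that $t_0=0$, and let $T:=t_1$. Take a curve $X$ from $z_0$ to $z_1$ and extend it affinely. We compose $f$, $u$ and the coefficients with the map
\[
(t,x,v)\mapsto(t,x+X(t),v+X'(t)),
\]
which is bi-Lipschitz and preserves the measure. The equation keeps its form, with $B+X''$ in place of $B$. Since $|(B+X'')\cdot\xi|^2\le2\mu(W+\|X''\|_{L^\infty}^2)A\xi\cdot\xi$, assumption \eqref{e:hyp} still holds after multiplying $\mu$ by a geometric constant. As $\mu\ge2$, this only changes $C$ in the statement.

Now $z_0=0$ and $z_1=(T,0,0)$. For some geometric $\rho\in(0,\frac12)$, the domain contains
\[
(-2\rho,T+2\rho)\times B_{2\rho}\times B_{2\rho},
\]
and $f\le h/2$ (resp.\ $u\ge1$) in the part of this set where $t<2\rho$. Define
\[
R:=\frac\rho{8(T+1)},\qquad\psi(t,x):=\rho-2Rt-|x| .
\]
For $-2\rho<t<T+2\rho$ and $|v|<2R$ we have
\begin{equation}\label{e:psi}
\cT\psi\le0,\qquad\psi<0\ \text{ if }|x|\ge\tfrac32\rho,\qquad\psi\ge\tfrac\rho4\ \text{ if }|x|\le\tfrac\rho2 .
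\end{equation}

\medskip
\emph{Proof of {\rm(a)}.} We only use that $\nu$ is an upper bound for $|\{0<f<h\}|$ which satisfies \eqref{e:small}, so we may assume $\nu>0$. For $\tau\in[\rho,T+\rho]$ set
\[
f_\tau:=f\,\one_{\{\psi>0\}}\one_{\{t<\tau\}} .
\]
By \eqref{e:psi} and Lemma~\ref{l:chain}(ii), $f_\tau$ extended by zero is a sub-solution with source $|S|$ in
\[
\mathcal Z:=(-2\rho,\infty)\times\R^d\times B_{2R}.
\]
Here the coefficients are extended by $A=\mathrm{Id}$, $B=0$ and $W=S=0$. For $0\le r\le R$, let $M_\tau(r)$ be the supremum of $f_\tau$ over $\mathcal Z\cap\{|v|<R+r\}$. We know that $M_\rho(0)\le h/2$, and by \eqref{e:psi} it suffices to show that $M_{T+\rho}(0)\le h/2$.

Let $\var:=\mu^{-C'}$, with $C'=C'(d,q)$ chosen below, and set
\[
s_j:=8^j(\nu/\var)^{1/n},\qquad j\ge0 .
\]
Let $J\ge1$ be the least integer with $8^{nJ}h\ge1$. Then $s_J^n\le8^n\nu/(\var h)$. If $C$ is large enough in terms of $C'$ and $R$, \eqref{e:small} therefore gives
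\begin{equation}\label{e:scales}
s_J\le R,\qquad\qquad\|S\|_{L^q}\,s_j^{n\sigma}\le8^{nj}h\quad\text{for all }j\ge0 .
\end{equation}

\smallskip
\emph{Step 1: improvement in velocity.} We claim that
\begin{equation}\label{e:improve}
M_\tau(0)\le\frac h2\qquad\Longrightarrow\qquad f_\tau\le\frac h4\quad\text{in }\{t>0,\ |v|<R+s_0\}.
\end{equation}
We prove by downward induction on $j$ that $M_\tau(s_j)\le8^{nj}h$. This holds for $j=J$ since $f\le1$. Let $0\le j<J$ and assume it for $j+1$. Write $r:=s_j$ and $M:=8^{n(j+1)}h$, so that
\begin{equation}\label{e:nuM}
\nu\le\var r^n,\qquad\nu M=8^n\var h\,r^n .
\end{equation}
Take any $z=(t,x,v)$ with $t>0$ and $|v|<R+r$. The cylinder $\fC_{6r}(z)$ lies in $\mathcal Z\cap\{|v|<R+s_{j+1}\}$, so $f_\tau\le M$ there. By \eqref{e:scales}, the source rescaled at any scale up to $6r$ has norm at most $M$. Proposition~\ref{p:layer} gives
\[
\int_{\fC_{3r}(z)\cap\{f_\tau\le h\}}|\nabla_vf_\tau|^2\lesssim\mu^2hM\,r^{n-2}.
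\]
Consider $H:=\min\big((f_\tau-\frac h2)_+,\frac h2\big)$. The velocity sections of $\fC_{3r}(z)$ are all equal to $B_{3r}(v)$, and $B_{3r}(v)\cap B_R$ contains a ball of radius $r$. On that ball $H$ vanishes, because $M_\tau(0)\le h/2$. We apply the Euclidean Poincar\'e inequality in each section, then the Cauchy--Schwarz inequality on the set $\{0<f_\tau<h\}$, which has measure at most $\nu$, and then \eqref{e:nuM}:
\[
\frac h2\,|\{f_\tau\ge h\}\cap\fC_{3r}(z)|\le\int_{\fC_{3r}(z)}H\lesssim r\int_{\fC_{3r}(z)}|\nabla_vH|
\lesssim r\big(\nu\,\mu^2hM\,r^{n-2}\big)^{\frac12}\lesssim\mu\,\var^{\frac12}h\,r^n .
\]
Adding the set $\{0<f_\tau<h\}$, we get $|\{f_\tau>0\}\cap\fC_{3r}(z)|\lesssim\mu\,\var^{1/2}r^n$. By Proposition~\ref{p:first}(ii),
\[
\sup_{\fC_r(z)}f_\tau\lesssim\mu\,(\mu\,\var^{\frac12})^\gamma M .
\]
We fix $C'$ so that this bound is at most $\frac14\,8^{-n}M=\frac14\,8^{nj}h$. As $z$ was arbitrary, $f_\tau\le\frac14\,8^{nj}h$ in $\{t>0,\ |v|<R+s_j\}$. For $t\le0$ we have $f_\tau\le h/2$ by assumption. This closes the induction, and the case $j=0$ is \eqref{e:improve}.

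\smallskip
\emph{Step 2: continuation in time.} The set of $\tau\in[\rho,T+\rho]$ with $M_\tau(0)\le h/2$ is a closed interval containing $\rho$. Let $\tau$ be its right end point, and suppose that $\tau<T+\rho$. For $\tau'\in(\tau,T+\rho]$, consider the sub-solution $g:=(f_{\tau'}-\frac h4)_+\le1$.

Take any $z$ with $t\ge\rho$ and $|v|<R$. Then $\fC_{s_0}(z)\subset\{t>0,\ |v|<R+s_0\}$. By \eqref{e:improve}, $g$ vanishes in this cylinder except at times in $[\tau,\tau']$. Proposition~\ref{p:first}(ii) with $M=1$ gives
\[
\sup_{\fC_{s_0/2}(z)}g\lesssim\mu\Big(\frac{\tau'-\tau}{s_0^2}\Big)^\gamma ,
\]
uniformly in $z$. This is at most $h/4$ when $\tau'$ is close to $\tau$. Hence $M_{\tau'}(0)\le h/2$, a contradiction. This proves (a). The size of $\tau'-\tau$ does not enter the constants.

\medskip
\emph{Proof of {\rm(b)}.} Let $\Phi$ be smooth and convex, with $\Phi=0$ on $\R_-$ and $\Phi'=1$ on $[1,\infty)$. For $s<0$ put $\ell(s):=-\mu^{-1}\log(-s)$ and $\beta:=\Phi\circ\ell$. Since $\ell''=\mu(\ell')^2$ and $0\le\Phi'\le1$, we have $\beta''\ge\mu(\beta')^2$ and $\beta'(-u)|S|\le V$. The function $w:=\beta(-u)\ge0$ vanishes in the tube for $t<2\rho$. We use \eqref{e:test2} with
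\[
\phi:=\chi_1(t)\,(T+\rho-t)_+\,\psi_+(t,x)\,\chi_2(v).
\]
Here $\chi_1,\chi_2\ge0$ are smooth, $\chi_1=0$ for $t\le-\rho$, $\chi_1=1$ for $t\ge0$, and $\chi_2\in C_c^\infty(B_{2R})$ equals $1$ on $B_R$. For $t>0$, \eqref{e:psi} gives $\cT\phi^2\le-2(T+\rho-t)_+\psi_+^2\chi_2^2$. Therefore
\[
\int_{\fC_R(z_1)}w\lesssim-\int w\,\cT\phi^2\le\int(3b_\phi^2+V\phi^2)\lesssim1 .
\]
For $k>1$ we have $w\ge k-1$ where $u<e^{-k\mu}$, so $|\{e^{k\mu}u<1\}\cap\fC_R(z_1)|\lesssim\frac1{k-1}$. If $k$ is a large enough constant, Proposition~\ref{p:first}(i) applied to $e^{k\mu}u$ gives $e^ku^{1/\mu}\ge\frac12$ in $\fC_{R/2}(z_1)$. Thus $u\ge(2e^k)^{-\mu}$ there.
\end{proof}

\subsection{The linear estimate}

\begin{proposition}\label{p:linear}
Assume \eqref{e:geom}. There is $C_1=C_1(d,q,\cU,\omega^\pm)$ with the following property. Let $h\in(0,1)$, let $f\le1$ be a sub-solution in $\cU$ with $\sup_{\omega^+}f\ge h$, and let $\nu:=|\{0<f<h\}|$. If $\|S\|_{L^q}\,\nu^\sigma\le\mu^{-C_1}h$, then
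\[
\nu\ge\mu^{-C_1}h\,|\{f\le0\}\cap\omega^-| .
\]
\end{proposition}

\begin{proof}
We may replace $f$ by $f_+$. Let $C$ be a constant for which Proposition~\ref{p:prop} holds in the following two configurations, which are allowed by \eqref{e:hat} and \eqref{e:model}:
\begin{align}
&\text{domain }\cU,&&K_0=\overline{\omega^-}\circ(3r_0^2,0,0),&&K_1=\overline{\omega^+},&&\rho_0=r_0;\label{e:conf1}\\
&\text{domain }\fC_5,&&K_0=\{(3,0,0)\},&&K_1=\overline{\fC_2^+},&&\rho_0=1.\label{e:conf2}
\end{align}
Take $C_1\ge C$. Let $E$ be the set of density points of $\{f=0\}$ in $\omega^-$. By \eqref{e:density}, for each $z\in E$ there is a largest $r(z)\in\{2^{-j}r_0:j\ge0\}$ such that $f\le h/2$ in $\fC^+_{r(z)}(z)$.

Suppose that $r(z)=r_0$ for some $z\in E$. In configuration \eqref{e:conf1}, the conclusion of Proposition~\ref{p:prop}(a) is false, while the second condition in \eqref{e:small} holds. Hence $\nu>\mu^{-C}h\gtrsim\mu^{-C}h|E|$.

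Otherwise, for each $z\in E$ and $r=r(z)$, the bound $f\le h/2$ holds in $\fC_r^+(z)$ but not in $\fC_{2r}^+(z)$. Apply Proposition~\ref{p:prop}(a) to $f(z\circ r\,\cdot\,)$ in configuration \eqref{e:conf2}. The quantity $\|S\|_{L^q}\nu^\sigma$ is invariant under rescaling and does not increase under restriction. So it is again the first condition in \eqref{e:small} which fails:
\[
|\{0<f<h\}\cap\fC_{5r}(z)|>\mu^{-C}h\,r^n .
\]
By Vitali's lemma there are disjoint cylinders $\fC_{5r_i}(z_i)$ of this kind such that the $\fC_{35r_i}(z_i)$ cover $E$. Thus $|E|\lesssim\sum_ir_i^n\le\mu^Ch^{-1}\nu$.

In both cases the claim follows after increasing $C_1$.
\end{proof}

\section{The critical weak Harnack inequality and the sharp estimate}

\subsection{Integrability of a small power}

\begin{lemma}\label{l:smallpower}
Assume \eqref{e:geom}. There is $c\in(0,1)$ such that every admissible super-solution $u$ in $\cU$ with $\inf_{\omega^+}u=1$ satisfies $\int_{\omega^-}u^{c/\mu}\lesssim1$.
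\end{lemma}

\begin{proof}
For $j\ge0$ let $\omega_j:=\omega^-\circ\fC_{2^{1-j}r_0}$. Given $z\in\omega_0$, $r\le r_0$ and $k>0$, we say that $\fC_r^+(z)$ is \emph{$k$-full} if
\[
|\{u<k\}\cap\fC_r^+(z)|\le\var_0|\fC_r| .
\]
By Proposition~\ref{p:first}(i), we can fix $\var_0=\var_0(d,q)$ so that this implies $u\ge2^{-\mu}k$ in the concentric cylinder of radius $r/2$. We then use Proposition~\ref{p:prop}(b) in the configurations \eqref{e:conf1} and \eqref{e:conf2}, with $\rho_0$ halved and with $\omega_0$ in place of $\omega^-$. It provides $\Theta=e^{C\mu}$ such that
\begin{itemize}
\item if $\fC_r^+(z)$ is $k$-full, then $u\ge k/\Theta$ in $\fC_{2r}^+(z)$;
\item if $\fC_{r_0}^+(z)$ is $k$-full, then $u\ge k/\Theta$ in $\omega^+$, and so $k\le\Theta$.
\end{itemize}
By iteration, if $\fC^+_{2^{-i}r_0}(z)$ is $k$-full, then $k\le\Theta^{i+1}$.

Set $k_j:=\Theta^{j+2}$ and $a_j:=|\{u\ge k_j\}\cap\omega_j|$. Let $j\ge1$, and let $z\in\omega_j$ be a density point of $\{u\ge k_j\}$. There is a largest $r\in\{2^{-i}r_0:i\ge0\}$ such that $\fC_r^+(z)$ is $k_j$-full, and by the above $r\le2^{-j-1}r_0$. Hence $\fC_{4r}(z)\subset\omega_{j-1}$. The cylinder $\fC_{2r}^+(z)\subset\fC_{4r}(z)$ is not $k_j$-full, but $u\ge k_{j-1}$ there. Therefore
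\[
|\{k_{j-1}\le u<k_j\}\cap\fC_{4r}(z)|\gtrsim r^n .
\]
Vitali's lemma now gives, with $C_0=C_0(d,q)$,
\[
a_j\le C_0\,|\{k_{j-1}\le u<k_j\}\cap\omega_{j-1}|\le C_0(a_{j-1}-a_j).
\]
It follows that $|\{u\ge\Theta^{j+2}\}\cap\omega^-|\le\big(\frac{C_0}{C_0+1}\big)^j|\cU|$. Since $\Theta^{c/\mu}=e^{Cc}$, summing over $j$ proves the lemma for small $c$.
\end{proof}

\subsection{Gain of integrability up to the endpoint}

The conjugate exponent $q'$ of $q$ satisfies $q'<p_*$. Fix $\var\in(0,\frac12]$, depending only on $d$ and $q$, such that $s:=(1+\var)q'<p_*$.

\begin{lemma}\label{l:gain}
Let $u$ be an admissible super-solution in $\fC_1$, let $p\in(0,1]$ and let $\frac12\le r<R\le1$. Then
\[
\|u^p\|_{L^{p_*,\infty}(\fC_r)}\lesssim\frac{(1+p\mu)^2}{(R-r)^2}\,\|u^p\|_{L^s(\fC_R)} .
\]
\end{lemma}

\begin{proof}
Write $w:=u^p$, $L:=1+p\mu$ and $\rho:=R-r$, and normalise $\|w\|_{L^s(\fC_R)}=1$. Let $0\le\phi\le1$ be supported in $\fC_R$ and equal to $1$ on $\fC_r$, with $|\nabla_v\phi|+|\cT\phi|\lesssim\rho^{-1}$. By H\"older's inequality,
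\begin{equation}\label{e:holder}
\int w^a\big(|\cT\phi^2|+b_\phi^2+V\phi^2\big)\lesssim\rho^{-2}\qquad\text{for }0\le a\le1+\var .
\end{equation}
For each of the two increasing concave functions $\Phi$ used below, Lemma~\ref{l:chain}(i) applies to $\Phi(u^p)$, since $\inf u>0$. It gives
\begin{equation}\label{e:Phi}
\cT\Phi(w)-\nabla_v\cdot(A\nabla_v\Phi(w))-B\cdot\nabla_v\Phi(w)+\Phi'(w)\,wV
\ge\frac1\mu\Big(-\Phi''(w)+\frac{1-p}p\,\frac{\Phi'(w)}w\Big)D(w).
\end{equation}

First take $\Phi(w)=w^{1-\var}/(1-\var)$. The right hand side of \eqref{e:Phi} is at least $\frac\var Lw^{-1-\var}D(w)$. Testing with $\phi^2$ and using \eqref{e:D}, Young's inequality and \eqref{e:holder} with $a=1-\var$, we obtain
\[
\int w^{-1-\var}D(w)\phi^2\lesssim L^2\rho^{-2}.
\]
By the Cauchy--Schwarz inequality and \eqref{e:holder} with $a=1+\var$,
\begin{equation}\label{e:L1grad}
\int\sqrt{D(w)}\,\phi\,b_\phi\lesssim L\rho^{-2}.
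\end{equation}

Next, given $k>0$, take $g=\Phi(w)=\frac{kw}{k+w}\le\min(k,w)$. Then $0\le\Phi'\le1$ and
\[
-\Phi''(w)+\frac{1-p}p\,\frac{\Phi'(w)}w\ge\frac1p\,\frac{k^2}{(k+w)^3}\ge\frac{\Phi'(w)^2}{pk}.
\]
So \eqref{e:loc}, applied to $g$ with $\Sigma=-wV$, reads
\[
\cK(g\phi^2)=\nabla_v\cdot F+G+m,\qquad\text{where the measure $m$ satisfies }\ m\ge\frac1{Lk}D(g)\phi^2\ge0 .
\]
By \eqref{e:FG}, \eqref{e:holder} and \eqref{e:L1grad} we have $\|G\|_{L^1}\lesssim L\rho^{-2}$, uniformly in $k$. All the terms have compact support, so integrating the equation gives $\|m\|=-\int G\lesssim L\rho^{-2}$. Using \eqref{e:FG} again,
\[
\|F\|_{L^2}^2\lesssim Lk\|m\|+k\int w|\nabla_v\phi|^2\lesssim kL^2\rho^{-2}.
\]
Since $g\phi^2>k/4$ on $\{w\ge k\}\cap\fC_r$, Lemma~\ref{l:weak} gives $|\{w\ge k\}\cap\fC_r|\lesssim(L^2\rho^{-2}/k)^{p_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:WH}]
After adding to $u$ any constant larger than $\|S\|_{L^q}$ and normalising, we may assume that $u$ is admissible and $\inf_{\omega^+}u=1$. We must then bound the left hand side of \eqref{e:WH} by $e^{C\mu}$. Lemma~\ref{l:smallpower} for the pair $(\hat\omega,\omega^+)$ gives $\int_{\hat\omega}u^{c/\mu}\lesssim1$. Cover $\omega^-$ by finitely many cylinders $\fC_{r_0/2}(z)$ with $z\in\omega^-$, and rescale. It remains to prove that, for $u$ admissible in $\fC_1$,
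\[
\int_{\fC_1}u^{c/\mu}\lesssim1\qquad\Longrightarrow\qquad\|u\|_{L^{p_*,\infty}(\fC_{1/2})}\le e^{C\mu}.
\]
Fix $\eta>1$ with $\eta s<p_*$, so that $L^{p_*,\infty}$ embeds in $L^{\eta s}$ on bounded sets. Let $J$ be the least integer with $s\eta^{-J}\le c/\mu$. Set $p_j:=\eta^{j-J}$ and $\rho_j:=\frac12+2^{-j-1}$. Then $p_J=1$ and $p_j\mu\sim\eta^j$. Lemma~\ref{l:gain} gives
\begin{gather*}
\|u\|_{L^{sp_{j+1}}(\fC_{\rho_{j+1}})}\le C^{(j+1)/p_j}\|u\|_{L^{sp_j}(\fC_{\rho_j})}\qquad\text{for }0\le j<J,\\
\|u\|_{L^{p_*,\infty}(\fC_{1/2})}\le C^{J+1}\|u\|_{L^{s}(\fC_{\rho_J})}.
\end{gather*}
We have $\sum_{j\le J}(j+1)/p_j\lesssim\mu\sum_j(j+1)\eta^{-j}\lesssim\mu$. Moreover $\|u\|_{L^{sp_0}(\fC_1)}\le e^{C\mu}$, because $u^{sp_0}\le1+u^{c/\mu}$ and $p_0\sim1/\mu$. Multiplying these estimates concludes the proof.
\end{proof}

\subsection{Proof of the sharp Intermediate Value Lemma}

\begin{proof}[Proof of Theorem~\ref{t:IVL}]
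Let $C_1$ be the constant of Proposition~\ref{p:linear} for the pair $(\hat\omega,\omega^+)$. The statement becomes weaker as $C$ grows, so we may work with $\bar\theta:=\theta+\mu^{C_1}\|S\|_{L^q}\nu^\sigma$. There is nothing to prove if $\bar\theta\ge1$. If $\bar\theta<1$, Proposition~\ref{p:linear} applies with $h=1-\theta$ and gives \eqref{e:IVLpoly}. This implies \eqref{e:IVL} when $\bar\theta\ge\frac12$, since then $\bar\theta^{-p_*}-1\lesssim1-\bar\theta$.

Assume now that $\bar\theta<\frac12$. Let $u:=1-f\ge0$ and $P:=\{u\ge2\bar\theta\}\cap\hat\omega$. The sub-solution $\tilde f:=1-u/(2\bar\theta)\le1$ has source $S/(2\bar\theta)$ and satisfies $\sup_{\omega^+}\tilde f\ge\frac12$. Moreover
\[
|\{0<\tilde f<\tfrac12\}|=|\{\bar\theta<u<2\bar\theta\}|\le\nu,\qquad\frac{\|S\|_{L^q}}{2\bar\theta}\,\nu^\sigma\le\tfrac12\mu^{-C_1}.
\]
Proposition~\ref{p:linear} with $h=\frac12$ therefore gives
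\begin{equation}\label{e:P}
|P|\le2\mu^{C_1}\nu .
\end{equation}
It remains to prove that
\begin{equation}\label{e:goal}
\delta\le e^{C\mu}\,\bar\theta^{p_*}|P| .
\end{equation}
Let $E$ be the set of density points of $\{u\ge1\}$ in $\omega^-$, so that $|E|=\delta$. By \eqref{e:density}, and because $2\bar\theta<1$, for each $z\in E$ there is a largest $r(z)\in\{16^{-j}r_0:j\ge0\}$ such that $u\ge2\bar\theta$ in $\fC^+_{r(z)}(z)$. Then $r(z)^n\lesssim|P|$, and \eqref{e:P} shows that the source is harmless at this scale:
\begin{equation}\label{e:source}
\|S\|_{L^q}\,r(z)^{n\sigma}\lesssim\mu^{C_1}\|S\|_{L^q}\,\nu^\sigma\le\bar\theta .
\end{equation}

If $r(z)=r_0$ for some $z\in E$, then $|P|\gtrsim1$ and $\|S\|_{L^q}\lesssim\bar\theta$. Since $\inf_{\omega^+}u\le\theta$, Theorem~\ref{t:WH} gives \eqref{e:goal}.

Otherwise, for each $z\in E$ and $r=r(z)$, we have $\inf_{\fC^+_{16r}(z)}u<2\bar\theta$. We apply Theorem~\ref{t:WH} to $u(z\circ(16r)\,\cdot\,)$, with the sets $\fC_1$ and $\fC_1^+$ in $\fC_3$ (see \eqref{e:model}). Together with \eqref{e:source} it yields
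\[
|E\cap\fC_{16r}(z)|\le e^{C\mu}\,\bar\theta^{p_*}|\fC_r^+(z)|\le e^{C\mu}\,\bar\theta^{p_*}|P\cap\fC_{2r}(z)| .
\]
By Vitali's lemma there are disjoint cylinders $\fC_{2r_i}(z_i)$ of this kind such that the $\fC_{14r_i}(z_i)$ cover $E$. Summing over $i$ gives \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cyl}]
Extend the coefficients to $t\ge0$ by $A=\mathrm{Id}$, $B=0$ and $W=S=0$. By Lemma~\ref{l:chain}(ii), the functions $f_+\one_{\{t<-\tau\}}$ with $\tau>0$ are sub-solutions in $\fC_R$. Proposition~\ref{p:layer}, used with $h=M$ on small cylinders, bounds their velocity gradients in $L^2_{\rm loc}(\fC_R)$ uniformly in $\tau$. Hence $f_+\one_{\{t<0\}}$ is a sub-solution in $\fC_R$, and it has the same intermediate set as $f$.

For $z\in\overline{Q_r^-}$ and $z'\in\overline{Q_r}$ we have $t'-t\ge r^2$ and $|x'-x|\le2r^3$. Since $R>2r$, Lemma~\ref{l:geom} gives $\overline{Q_r^-}\prec\overline{Q_r}$ in $\fC_R$, and Theorem~\ref{t:IVL} applies. For the last estimate, either $\bar\theta\le\frac34$ and we use \eqref{e:IVLpoly}, or $\mu^C\|S\|_{L^q}\nu^\sigma\ge\frac14$.
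\end{proof}

\section{Optimality}\label{s:opt}

This section proves Theorem~\ref{t:opt}. Fix $\chi\in C_c^\infty(\fC_1)$ with $0\le\chi\le1$ and $\chi=1$ on $\fC_{1/2}$, and define $\chi_r$ by $\chi_r(rz)=\chi(z)$.

\subsection{The dependence on the levels and on the measure}

For $k>0$, the function $\min(\Gamma,k)$ is a super-solution of $\cK u=0$ away from the origin, by Lemma~\ref{l:chain}(ii). The square of its velocity gradient is at most $k^{3/2}\Gamma^{1/2}|\nabla_v\log\Gamma|^2$ for $t>0$. The integral of this bound in $(x,v)$ is a multiple of $t^{d-1}$, so the gradient lies in $L^2_{\rm loc}(\R^{1+2d})$. Multiplying test functions by $1-\chi_r$, and using $\|\cT\chi_r\|_{L^1}+\|\nabla_v\chi_r\|_{L^2}^2\lesssim r^{n-2}\to0$, we see that $\min(\Gamma,k)$ is a super-solution in $\R^{1+2d}$.

Since $\Gamma(rz)=r^{-4d}\Gamma(z)$, the sets $\{\Gamma>k\}$ are dilates of the bounded set $\{\Gamma>1\}$, and
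\[
|\{\Gamma\ge k\}|=|\{\Gamma>k\}|=c_d\,k^{-p_*}.
\]
Fix $z_0\in\omega^-$ and write $\Gamma_0(z):=\Gamma(z_0^{-1}\circ z)$. Define $a$ by $c_da^{p_*}=\delta$, and set $f:=(1-a\Gamma_0)_+$. The set $\{f<1-\theta\}=\{a\Gamma_0>\theta\}$ has measure $\theta^{-p_*}\delta\le c$. If $c$ is small, it is therefore contained in $\omega^-$, and so it does not meet $\omega^+$. It contains $\{f\le0\}$, which has measure $\delta$. This proves the first part of (i).

For the second part, $\Gamma_0$ is bounded on $\omega^+$ and does not belong to $L^{p_*}(\omega^-)$. It suffices to let $k\to\infty$ in $\min(\Gamma_0,k)$.

\subsection{The dependence on the ellipticity}

We adapt the exponential example of Moser \cite{Mo}. The matrix $A=\frac2\mu\mathrm{Id}$ satisfies \eqref{e:hyp}. For $\xi\in\R^d$ and $a\in\R$, the function
\[
f:=1-e^{\mu\ell/2},\qquad\ell(t,x,v):=\xi\cdot v+|\xi|^2t-a,
\]
solves \eqref{e:main} with $B=0$ and $S=0$. Choose $z^\pm\in\omega^\pm$ with $v^-\ne v^+$. If $\xi$ is a small positive multiple of $v^--v^+$, then $\ell(z^-)>\ell(z^+)$, and we choose $a$ so that $\ell(z^-)>0>\ell(z^+)$. Then $\delta=|\{\ell\ge0\}\cap\omega^-|$ is positive and independent of $\mu$, we may take $\theta=e^{\mu\ell(z^+)/2}$, and $\nu\le|\cU|$. This proves (ii).

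\subsection{The source term}

After a left translation we may assume that $0\in\omega^+$. Take $A=\mathrm{Id}$, $B=0$, $\theta=\frac12$ and $S:=\cK f$. For $f=\chi_r$ with $r$ small, we have $\delta=|\omega^-|$, $\nu\lesssim r^n$ and $\|S\|_{L^q}\lesssim r^{-n\sigma}$. If $\sigma'>\sigma$, both $\nu$ and $\|S\|_{L^q}\nu^{\sigma'}$ tend to $0$ with $r$. So \eqref{e:IVL} and \eqref{e:IVLpoly} cannot hold with $\sigma'$ in place of $\sigma$.

For $q=2d+1$, take $f=\frac1k\sum_{j=k+1}^{2k}\chi_{2^{-j}}$. The functions $\cK\chi_{2^{-j}}$ have disjoint supports and equal $L^q$ norms, so $\|S\|_{L^q}\lesssim k^{\frac1q-1}\to0$ as $k\to\infty$. Also $\nu\to0$, while $\sup_{\omega^+}f=1$ and $\delta=|\omega^-|$. This proves (iii).

\subsection{The geometric condition}

Let $z^\pm\in\omega^\pm$ be such that $z^-\prec z^+$ fails. Let $f$ be the indicator function of the open set $\mathcal P:=\{z\in\cU:z\prec z^+\}$. By transitivity, $f$ is non-increasing along the free transport segments contained in $\cU$. Hence $\cT f\le0$.

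Let $(t,x,v)\in\mathcal P$, and suppose that the segment from $(t,x,v)$ to $(t,x,v')$ lies in $\cU$. Start from $(t,x,v')$ and apply the constant acceleration $(v-v')/\tau$ during a time $\tau$. For small $\tau$ the curve stays in $\cU$ and ends at $(t+\tau,x+\tau\frac{v+v'}2,v)\in\mathcal P$. Hence $(t,x,v')\in\mathcal P$. Thus $\nabla_vf=0$, and $f$ is a sub-solution for $S=0$ and all $A$, $B$.

The open set $\mathcal P$ meets $\omega^+$. The open set $\{z:z^-\prec z\}$ meets $\omega^-$, and it is disjoint from $\mathcal P$ by transitivity. This proves (iv). \qed

\end{document}
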